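\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\inv}{^{-1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\lmlt}[1]{\mathrm{LMlt}(#1)}
\newcommand{\End}[1]{\mathrm{End}(#1)}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title{The orders of involutive latin solutions of the Yang-Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quasigroups satisfying $(xy)(xz)=(yx)(yz)$, known as latin rumples, encode the involutive latin solutions of the Yang-Baxter equation. Bonatto, Kinyon, Stanovsk\'y and Vojt\v{e}chovsk\'y proved that $n$ is the order of an affine latin rumple exactly when the exponent of each prime $p$ in $n$ is a multiple of $p$. We study the same question with no affinity assumption.

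We prove that if a prime $p$ divides the order of a latin rumple, then so does $p^2$. This is best possible: for odd $p$, every exponent other than $1$, and possibly $3$, occurs. The affine criterion fails even for prime powers, since latin rumples of order $p^k$ exist for all large $k$. We also determine the finite abelian groups that carry an affine latin rumple, solving a problem of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

A mapping $r:X\times X\to X\times X$ is a \emph{set-theoretic solution} of the Yang-Baxter equation if
\[
    (r\times 1)(1\times r)(r\times 1) = (1\times r)(r\times 1)(1\times r).
\]
Rump \cite{Rump} translated involutive nondegenerate solutions into binary algebras with bijective left translations $L_x:y\mapsto xy$, bijective squaring map, and
\begin{equation}\label{Eq:R}
    (xy)(xz)=(yx)(yz). \tag{R}
\end{equation}
These are the nondegenerate cycle sets, or \emph{rumples} in the terminology of Bonatto, Kinyon, Stanovsk\'y and Vojt\v{e}chovsk\'y \cite{BKSV}. A rumple is \emph{latin} if its right translations are bijective too. It is \emph{affine} over an abelian group $G$ if $xy=\varphi(x)+\psi(y)+c$ for some $\varphi,\psi\in\End{G}$ and $c\in G$.

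Write $v_p(n)$ for the exponent of the prime $p$ in $n$. By \cite[Thm.~4.11]{BKSV}, the orders of finite affine latin rumples are the integers $n$ such that
\begin{equation}\label{Eq:Old}
    p\mid v_p(n)\quad\text{for every prime }p.
\end{equation}
The orders of nilpotent latin rumples, which include the nonaffine examples of that paper, also satisfy \eqref{Eq:Old} \cite[Prop.~6.2]{BKSV}. Bonatto and Castelli \cite{BC} later studied latin rumples with regular displacement group and classified the simple affine ones of order $p^p$. For general latin rumples, restrictions come from the theory of indecomposable solutions. A theorem of Ced\'o and Okni\'nski \cite{CO-sf} excludes square-free orders $n>1$, and the indecomposable solutions of order $p^2$ were classified by Dietzel, Properzi and Trappeniers \cite{DPT}.

It is natural to ask whether \eqref{Eq:Old} holds for all finite latin rumples and, if not, what replaces it. We show the following.
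\begin{itemize}
\item The order $n$ of a finite latin rumple satisfies $v_p(n)\ne 1$ for every prime $p$ (Theorem \ref{Th:Powerful}).
\item If $p$ is odd and $e\notin\{1,3\}$, there is a latin rumple whose order $n$ has $v_p(n)=e$ (Theorem \ref{Th:Exponents}).
\item For every prime $p$ and all large $k$, there is a latin rumple of order $p^k$ (Theorem \ref{Th:PrimePower}).
\end{itemize}
This determines the possible exponents of every odd prime, except for the exponent $3$ when $p\ge5$. We do not settle that case, nor the small odd exponents $e\ge 3$ of the prime $2$, and we do not determine the set of all orders.

The paper is organized as follows. In \S\ref{Sc:Prelim} we collect the facts about braces and group actions that we need. In \S\ref{Sc:Affine} we sharpen the affine theorem from orders to groups, answering \cite[Problem 4.12]{BKSV} (see Theorem \ref{Th:Affine}). The exponent $1$ is excluded in \S\ref{Sc:Divisors}. In \S\ref{Sc:Braces} we use braces to realize the exponents $2$ and $5$, and we give an explicit counterexample to \eqref{Eq:Old} of order $576$. Finally, \S\ref{Sc:PrimePower} deals with prime power orders by means of noncentral linear extensions.

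\section{Rumples and braces}\label{Sc:Prelim}

Every quasigroup satisfying \eqref{Eq:R} is a latin rumple \cite[Prop.~3.1]{BKSV}. Direct products of latin rumples are latin rumples, and there is a latin rumple of order $p^p$ for every prime $p$.

A \emph{(left) brace} \cite{Rump-braces,CJO} is a group $\Gamma$ with an abelian group operation $+$ and an action $\lambda$ of $\Gamma$ by automorphisms of $(\Gamma,+)$ such that $gh=g+\lambda_g h$. An abelian group is a brace with trivial $\lambda$. If $A$ is a module for the multiplicative group of $\Gamma$, then $A\rtimes\Gamma$ is a brace with componentwise addition and $\lambda_{(a,g)}(b,h)=(gb,\lambda_gh)$.

Let $\lmlt X$ be the group generated by the left translations of $X$. The first assertion below is \cite[Thm.~2.15]{ESS}. For the second, see \cite{Rump-braces,CJO} or the summary in \cite[\S2]{CO-simple}.

\begin{proposition}\label{Pr:Brace}
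If $X$ is a finite rumple, then $\lmlt X$ is solvable. It is the multiplicative group of a brace in which $\lambda_g(L_x\inv)=L_{g(x)}\inv$ for all $g\in\lmlt X$ and $x\in X$.
\end{proposition}

The following facts about a finite transitive group action will be used without comment. If the degree is prime to $p$, every subgroup of $p$-power index is transitive. If the degree is a power of $p$, every Sylow $p$-subgroup is transitive. The orbits of a normal subgroup have equal size, and if $N'\le N$ are both normal, the number of $N'$-orbits in an $N$-orbit divides $|N:N'|$.

\section{Affine latin rumples}\label{Sc:Affine}

By \cite[Prop.~4.1]{BKSV}, the operation $\varphi(x)+\psi(y)+c$ defines a latin rumple if and only if $\varphi$, $\psi$ are automorphisms and
\begin{equation}\label{Eq:Weyl}
    \psi\varphi\inv-\varphi\inv\psi=1.
\end{equation}
The necessity part of the next result refines the trace argument of \cite[Prop.~4.7]{BKSV}.

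\begin{theorem}\label{Th:Affine}
Let $G=\Z_{n_1}\times\cdots\times\Z_{n_r}$, where $n_{j+1}\mid n_j$ for all $j$ and $n_j=1$ for $j>r$. There is a latin rumple affine over $G$ if and only if $n_j/n_{j+1}$ divides $j$ for every $j$.
\end{theorem}
\begin{proof}
Fix $j\le r$ and let $m=n_j/n_{j+1}$. An endomorphism of $G$ is a matrix $(\alpha_{ik})$, where $\alpha_{ik}\in\Z_{n_i}$ and $n_k\alpha_{ik}=0$. If $i\le j<k$, then $\alpha_{ik}$ is a multiple of $n_i/n_k$ and hence of $m$. Reducing the upper left $j\times j$ block modulo $m$ is therefore a unital ring homomorphism on $\End G$. Applying it to \eqref{Eq:Weyl} and taking traces gives $j\equiv0\pmod m$.

Conversely, let $J$ be the additive subgroup of $\Z[t]$ generated by all $n_{j+1}t^j$, $j\ge0$, so that $\Z[t]/J\cong G$. It is invariant under multiplication by $t$ because $n_{j+1}\mid n_j$, and under $\partial=d/dt$ because $n_j\mid jn_{j+1}$. Both operators are nilpotent on $\Z[t]/J$. Thus $\psi=1+\partial$ and $\varphi=(1+t)\inv$ are automorphisms, and they satisfy \eqref{Eq:Weyl}.
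\end{proof}

Since $|G|=\prod_j(n_j/n_{j+1})^j$, we recover \eqref{Eq:Old}. The theorem also explains the computer results of \cite{BKSV} that $\Z_4^2\times\Z_2^2$ carries an affine latin rumple and $\Z_8^2$ does not.

\section{Prime divisors of the order}\label{Sc:Divisors}

Throughout this section, $X$ is a finite latin rumple of order $n$ with $v_p(n)=1$, and $G=\lmlt X$. We will reach a contradiction. As in \cite{CO-sf}, the starting point is the Sylow decomposition of the brace $G$.

\subsection{Blocks and sections}

Since $G$ is solvable and transitive, a chief series of $G$ has consecutive terms $K<Q$ such that the $K$-orbits on $X$ have size prime to $p$, each $Q$-orbit consists of $p$ of them, and $Q/K$ is a $p$-group. Let $\Omega$ be the set of $K$-orbits, and let $Z$ be the set of $Q$-orbits on $\Omega$. We call the elements of $Z$ \emph{blocks}. Each block has size $p$, and $p\nmid|Z|$.

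On each block, $Q$ induces a cyclic group of order $p$, whose elements we call \emph{rotations}. The stabilizer of the block normalizes this group, so it induces a subgroup of $\mathrm{AGL}_1(p)$. In particular, its $p$-elements induce rotations. A \emph{section} is a subset of $\Omega$ that meets every block exactly once.

Let $A$ be the quotient of $(G,+)$ by its Hall $p'$-subgroup. Left multiplication induces a transitive action of $G$ on the abelian $p$-group $A$, and this action is affine:
\[
    g\cdot(t+v)=g\cdot t+\lambda_gv.
\]
Put $\iota(x)=L_x\inv\cdot0\in A$. By Proposition \ref{Pr:Brace}, $\lambda_g\iota(x)=\iota(g(x))$.

The stabilizer $D$ of $0$ has order prime to $p$ and $p$-power index. Hence it is transitive on $Z$, and the stabilizer in $D$ of a block fixes a point of that block. The $D$-orbit of this point is a $D$-invariant section $\Sigma(0)$. We obtain sections $\Sigma(t)$, $t\in A$, satisfying
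\[
    \Sigma(g\cdot t)=g\Sigma(t).
\]
The \emph{periods} of $\Sigma$, that is, the elements $l$ with $\Sigma(t+l)=\Sigma(t)$ for all $t$, form a $\lambda$-invariant subgroup. \emph{We replace $A$ with its quotient by this subgroup}, and keep the notation $\iota$, $\Sigma$ and $D$. Now $\Sigma$ has no nonzero period. The stabilizer $D$ may have grown, but it still preserves $\Sigma(0)$ and is transitive on $Z$.

\begin{lemma}\label{Lm:Period}
Let $N\unlhd G$ and suppose that the $\lambda(N)$-orbit of $v\in A$ has size prime to $p$. Then $t+v$ and $t+\lambda_gv$ lie in the same $N$-orbit for all $t\in A$ and $g\in N$.
\end{lemma}
\begin{proof}
The stabilizer of $t$ in $N$ has $p$-power index, so it contains some $h$ with $\lambda_hv=\lambda_gv$. Then $h\cdot(t+v)=t+\lambda_gv$.
\end{proof}

Since $K$ acts trivially on $\Omega$, Lemma \ref{Lm:Period} shows that $\iota(g(x))-\iota(x)$ is a period of $\Sigma$ for every $g\in K$. Therefore $\iota$ can be regarded as a mapping $\Omega\to A$.

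\subsection{Excluding the exponent one}

\begin{proposition}\label{Pr:Constant}
The mapping $\iota:\Omega\to A$ is constant on every block.
\end{proposition}
\begin{proof}
Suppose not. We will produce a nonzero period of $\Sigma$.

For $a\in Z$, let $\omega_a$ be the point of $a$ in $\Sigma(0)$ and let $\rho_a$ be a nontrivial rotation of $a$. It acts on the subgroup $A_a$ generated by $\iota(a)$, and $\rho_a-1$ is nilpotent there. Let $j\ge1$ be maximal such that $\ell_a=(\rho_a-1)^jA_a\ne0$. The subgroup $\ell_a$ does not depend on the choice of $\rho_a$, the integer $j$ does not depend on $a$, and $\lambda_g\ell_a=\ell_{ga}$. Put
\[
    w_a=(\rho_a-1)^{j-1}\iota(\omega_a),\qquad e_a=(\rho_a-1)w_a.
\]
If $g$ stabilizes $a$ and induces $\rho_a^i$ on it, then
\begin{equation}\label{Eq:Shear}
    \lambda_gw_a=w_a+ie_a,\qquad \lambda_ge_a=e_a.
\end{equation}
The group $\ell_a$ is generated by $e_a$, and the case $i=p$ shows that it has order $p$. The size of the $\lambda(G)$-orbit of an element of $\ell_a$ divides $(p-1)|Z|$. So does the size of the $D$-orbit of $w_a$, because the stabilizer of $a$ in $D$ fixes $\omega_a$. Both sizes are thus prime to $p$.

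Let $L=\sum_a\ell_a$, a nonzero $\lambda$-invariant subgroup. Choose $N\unlhd G$ minimal subject to $L\subseteq N\cdot0$, and let $N/N'$ be a chief factor of $G$. Then
\begin{equation}\label{Eq:Minimal}
    L\not\subseteq N'\cdot0.
\end{equation}
Since $N'\cdot 0\ne N\cdot0$ and both orbits have $p$-power size, $N/N'$ is a $p$-group. Write $t\sim t'$ if $t$ and $t'$ lie in the same $N'$-orbit. This relation is $G$-invariant.

Let $P$ be a Sylow $p$-subgroup of the group $\{g\in N:g\cdot0\in L\}$. It is transitive on $L$. Let $Z_0$ be the set of blocks fixed by $P$; it meets every $N$-orbit on $Z$. For $a\in Z_0$, define a homomorphism $\theta_a:P\to\Z_p$ by letting $g$ induce $\rho_a^{\theta_a(g)}$ on $a$. An element fixing $t$ preserves $\Sigma(t)$, so
\begin{equation}\label{Eq:NoFix}
    \text{if $g\in P$ fixes a point of $A$, then $\theta_a(g)=0$ for all $a\in Z_0$.}
\end{equation}
Put
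\[
    L_0=\sum_{a\in Z_0}\ell_a,\qquad L_1=\sum_{g\in N}(\lambda_g-1)L,\qquad P_0=\{g\in P:g\cdot0\in L_0\}.
\]
Then $L=L_0+L_1$ and $L_1$ is $\lambda$-invariant. By \eqref{Eq:Shear}, $\lambda(P)$ is trivial on $L_0$, so $g\mapsto g\cdot0$ is a homomorphism of $P_0$ onto $L_0$.

\smallskip
\emph{Claim 1: $t+l\sim t$ for all $t\in A$ and $l\in L_1$.}
The $\lambda(N)$-orbit of $e_a$ has size prime to $p$, so it is a single $\lambda(N')$-orbit. Hence $L_1$ is generated by the elements $\lambda_ge_a-e_a$ with $g\in N'$, and Lemma \ref{Lm:Period} applies.

\smallskip
\emph{Claim 2: if $g\in N$ and $a\in Z$, then $g\cdot0\sim0$ if and only if $g\cdot w_a\sim w_a$.}
The stabilizer in $N$ of the class of $0$ is $N'(N\cap D)$. The $(N\cap D)$-orbit of $w_a$ has size prime to $p$, so it is a single $(N'\cap D)$-orbit. Hence $N'(N\cap D)$ is contained in the stabilizer in $N$ of the class of $w_a$. The two stabilizers are conjugate in $G$, so they are equal.

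\smallskip
\emph{Claim 3: $\theta_b(P_0)=0$ for some $b\in Z_0$.}
By \eqref{Eq:NoFix}, for each $b\in Z_0$ there is a homomorphism $\kappa_b:L_0\to\Z_p$ with $\theta_b(g)=\kappa_b(g\cdot0)$ for $g\in P_0$. Define a directed graph on $Z_0$, with loops allowed, by $a\to b$ if $\kappa_b(e_a)\ne0$. If the claim fails, every vertex has an incoming arrow, so there is a directed cycle. Let $C$ be the vertex set of a shortest one. Each vertex of $C$ receives exactly one arrow from $C$. Choose $g\in P_0$ with $g\cdot0=\sum_{a\in C}e_a$. Then $\theta_a(g)\ne0$ for all $a\in C$, and we can choose integers $m_a$ with $m_a\theta_a(g)=-1$. For $t=\sum_{a\in C}m_aw_a$ we get from \eqref{Eq:Shear}
\[
    g\cdot t=\sum_{a\in C}e_a+t+\sum_{a\in C}m_a\theta_a(g)e_a=t,
\]
contradicting \eqref{Eq:NoFix}.

\smallskip
\emph{Claim 4: $\theta_b(P)=0$ for the block $b$ of Claim 3.}
Otherwise choose $g\in P$ with $\theta_b(g)=1$. Multiplying $g$ on the left by an element of $P_0$, we may assume that $g\cdot0\in L_1$. Then $g\cdot0\sim0$, and Claims 2 and 1 give
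\[
    w_b\sim g\cdot w_b=g\cdot0+w_b+e_b\sim w_b+e_b.
\]
Choose $h\in P_0$ with $h\cdot0=e_b$. Since $\theta_b(h)=0$, we have $h\cdot w_b=w_b+e_b\sim w_b$. By Claim 2, $h$ stabilizes $N'\cdot0$, and so $\ell_b\subseteq N'\cdot0$. Applying $D$, we find that $\ell_a\subseteq N'\cdot0$ for all $a$. The set $L_0\cap N'\cdot0$ is a subgroup, being the image of the stabilizer of $N'\cdot0$ in $P_0$. Hence $L_0\subseteq N'\cdot0$. Claim 1 now yields $L\subseteq N'\cdot0$, contradicting \eqref{Eq:Minimal}.

\smallskip
By Claim 4, $P$ fixes $\omega_b$. As $P$ is transitive on $L$, we have $\omega_b\in\Sigma(l)$ for all $l\in L$. Applying $D$, we get $\omega_a\in\Sigma(l)$ for all $a\in Z$ and $l\in L$, that is, $\Sigma$ is constant on $L$. Applying $G$, we see that $\Sigma$ is constant on every coset of $L$. Thus $L$ consists of periods, a contradiction.
\end{proof}

\begin{theorem}\label{Th:Powerful}
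If a prime $p$ divides the order of a finite latin rumple, then so does $p^2$.
\end{theorem}
\begin{proof}
Suppose that $v_p(n)=1$ and use the notation above. Write $\bar y\in\Omega$ for the $K$-orbit of $y\in X$. For a fixed $y$, since $\Sigma(\iota(x))=L_x\inv\Sigma(0)$, we have
\[
    \{x\in X:\bar y\in\Sigma(\iota(x))\}=\{x\in X:\overline{xy}\in\Sigma(0)\}.
\]
The set on the right has $n/p$ elements because $x\mapsto xy$ is bijective. By Proposition \ref{Pr:Constant}, the set on the left is a union of $Q$-orbits, so its size is divisible by $p$. This contradicts $v_p(n)=1$.
\end{proof}

\section{Latin rumples from braces}\label{Sc:Braces}

\subsection{A construction}

For an abelian group $A$ and a function $\Phi:A\to A$ with $\Phi(a)=\Phi(-a)$, Ced\'o and Okni\'nski \cite[\S3]{CO-simple} studied the solution on $A\times A$ corresponding to $(a,x)(b,y)=(b-x,y+\Phi(b-a))$. It is latin only if $\Phi$ is bijective, which forces $2A=0$. We generalize their construction by replacing $A$ with a brace and adding a family of permutations $\rho_u$.

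\begin{proposition}\label{Pr:Construction}
Let $\Gamma$ be a brace whose multiplicative group acts on a set $Z$. Let $\rho_u$, $u\in Z$, be commuting permutations of $Z$, and let $S:Z\times Z\to\Gamma$. Suppose that
\[
    \rho_{\rho_uv}=\rho_v,\qquad \rho_{gu}=g\rho_ug\inv,\qquad S(u,v)=S(v,u),\qquad S(gu,gv)=\lambda_gS(u,v),
\]
and that $T(u,v,w)=S(\rho_uv,\rho_uw)-S(v,w)$ is symmetric in $u$ and $v$. Then
\begin{equation}\label{Eq:BraceProduct}
    (u,x)(v,y)=\bigl(x\inv\rho_uv,\ \lambda_x\inv(y+S(u,v))\bigr)
\end{equation}
is an operation on $Z\times\Gamma$ that has bijective left translations and satisfies \eqref{Eq:R}.
\end{proposition}
\begin{proof}
The left translations are clearly bijective. The product of $x$ and $\lambda_x\inv(y+S(u,v))$ in $\Gamma$ is $s=x+y+S(u,v)$. Therefore
\[
    \bigl((u,x)(v,y)\bigr)\bigl((u,x)(w,z)\bigr)=\bigl(s\inv\rho_v\rho_uw,\ \lambda_s\inv(z+S(u,w)+S(v,w)+T(u,v,w))\bigr).
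\]
This is unchanged when $(u,x)$ and $(v,y)$ are interchanged.
\end{proof}

If a group $\Gamma$ acts on a set $W$, call $\Phi:\Gamma\to W$ \emph{symmetric} if $\Phi(g)=g\Phi(g\inv)$ for all $g$. In that case $(a,b)\mapsto b\Phi(b\inv a)$ is equivariant and symmetric in $a$ and $b$.

\subsection{Symmetric bijections}

\begin{lemma}\label{Lm:Sets}
Let a finite group $G$ act on a finite elementary abelian $2$-group $A$ by automorphisms, and on a set $W$. Let $A\rtimes G$ act on $W$ through $G$. Suppose that $W_g\subseteq W$, $g\in G$, are sets of size $|A|$ such that $W_g=gW_{g\inv}$, and that every $t\in G$ with $t^2=1$ has as many fixed points in $W_t$ as in $A$. Then there is a symmetric $\Phi:A\rtimes G\to W$ mapping each $A\times\{g\}$ onto $W_g$.
\end{lemma}
\begin{proof}
For each pair $g\ne g\inv$, take any bijection $A\times\{g\}\to W_g$ and define $\Phi$ on $A\times\{g\inv\}$ by symmetry. If $t^2=1$, then $(a,t)\inv=(ta,t)$, and we use an isomorphism $A\to W_t$ of $\langle t\rangle$-sets.
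\end{proof}

\begin{lemma}\label{Lm:Matching}
Let $G_0$ be a finite group, $M$ a finite $G_0$-module, and $\mathcal C$ a partition of $G_0$ into sets of size $|M|$. Suppose that inversion permutes $\mathcal C$, and that every $C\in\mathcal C$ with $C=C\inv$ contains an element of order at most $2$. Then there are a finite abelian $2$-group $E$, a finite $\F_2G$-module $A$ for $G=G_0\times E$, and a symmetric mapping
\[
    \Phi:A\rtimes G\to W=A\times M\times E
\]
whose restriction to $A\times C\times E$ is bijective for every $C\in\mathcal C$. Here $G$ acts on $M$ through $G_0$ and trivially on $E$.
\end{lemma}
\begin{proof}
Let $E=\Z_{2^k}\times\langle z\rangle$, where $2^k\ge2|G_0|$ and $z$ has order $2$. Put $G_1=G_0\times\Z_{2^k}$, so that $G=G_1\times\langle z\rangle$. Let $A=(\F_2G)^r$ and $\alpha=|A|$. We take $r$ large; the implied constants below do not depend on $r$.

A subgroup of $G$ of order $d$ fixes $\alpha^{1/d}$ elements of $A$. Hence only $O(\alpha^{1/2})$ points of $W$ lie outside regular $G$-orbits. Call the sets $A\times\{0\}\times\{e\}$, $e\in E$, \emph{layers}. Each is isomorphic to $A$ as a $G$-set, and contains $2^r$ fixed points and $(4^r-2^r)/2$ orbits with stabilizer $G_1$. There are at least as many layers as solutions of $t^2=1$ in $G$.

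Replace each $C\in\mathcal C$ by $C\times E$, so that $|W|=|C|\alpha$. We construct sets $W_g$ as in Lemma \ref{Lm:Sets} such that $(W_g)_{g\in C}$ is a partition of $W$ for each $C$.

Suppose that $C\ne C\inv$. Using regular orbits and fixed points, form $|C|-1$ disjoint $G$-invariant sets of size $\alpha$. Together with their complement they give a partition $(W_g)_{g\in C}$ into invariant sets. Setting $W_{g\inv}=W_g$ takes care of $C\inv$.

Now suppose that $C=C\inv$. Choose $t\in C\cap G_1$ of order exactly $2$, using the factor $\Z_{2^k}$ if necessary, and put $t'=tz$. To the elements $s\in C\setminus\{t,t'\}$ with $s^2=1$ assign distinct layers $W_s$. At least two layers remain unassigned.

The elements of $C$ of order greater than $2$ fall into quadruples $\{g,g\inv,gz,g\inv z\}$ with $g\in G_1$. To the quadruples assign disjoint invariant sets of size $4\alpha$ outside the assigned layers, each made of regular orbits and fewer than $|G|$ orbits with stabilizer $G_1$. This is possible because $2\alpha$ points are left over.

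Fix a quadruple and let $\ell\ge3$ be the order of $g$. On a regular $\langle g,z\rangle$-orbit containing $v$, choose $\sigma:\Z_\ell\to\Z_2$ and pair $g^iz^{\sigma(i)}v$ with $g^{i+1}z^{\sigma(i+1)+1}v$. These pairs partition the orbit. The $i$-th pair has the form $(w,gw)$ if $\sigma(i)\ne\sigma(i+1)$, and the form $(w,gzw)$ otherwise. So the number of pairs of the first form can be any even number from $0$ to $\ell$. An orbit with stabilizer $G_1$ is a single pair of the second form. Since $\frac{\ell-1}{\ell}(2\alpha-|G|)\ge\alpha$, the assigned set can be split into $\alpha$ pairs of each form. Their first and second entries give $W_{g\inv}$, $W_g$ and $W_{g\inv z}$, $W_{gz}$, respectively.

It remains to split the leftover set $W'$, of size $2\alpha$, into $W_t$ and $W_{t'}$. Consider the action of $V=\{1,t,t',z\}$ on $W'$. The number of $V$-fixed points is even and $O(\alpha^{1/4})$. The set $W'$ contains all but $O(1)$ of the points in nonregular $G$-orbits of two layers. Hence each subgroup of order $2$ in $V$ is the stabilizer of at least $\alpha^{1/2}$ and at most $O(\alpha^{1/2})$ points of $W'$. Form $W_t$ from the following $V$-orbits:
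\begin{itemize}
\item all fixed points, together with enough orbits with stabilizer $\langle t\rangle$ to make $\alpha^{1/2}$ points;
\item all but $\alpha^{1/2}/2$ of the orbits with stabilizer $\langle t'\rangle$;
\item enough regular orbits, and at most one orbit with stabilizer $\langle z\rangle$, to bring the total to $\alpha$.
\end{itemize}
Let $W_{t'}=W'\setminus W_t$. Then $t$ has $\alpha^{1/2}$ fixed points in $W_t$, and $t'$ has $\alpha^{1/2}$ fixed points in $W_{t'}$, as required.
\end{proof}

\subsection{Square orders}

Let $\Gamma$ be a finite brace with a bijection $\Phi:\Gamma\to\Gamma$ that is symmetric for the action $\lambda$. Apply Proposition \ref{Pr:Construction} to $Z=\Gamma$ with the left regular action, $\rho_a=1$ and $S(a,b)=\lambda_b\Phi(b\inv a)$. Given $(b,y)$, the first coordinate of $(a,x)(b,y)$ determines $x$, and then the second determines $a$. We obtain a latin rumple of order $|\Gamma|^2$.

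\begin{theorem}\label{Th:Squares}
For every positive integer $m$ and all sufficiently large $k$, there is a latin rumple of order $4^km^2$.
\end{theorem}
\begin{proof}
Apply Lemma \ref{Lm:Matching} to $G_0=M=\Z_m$ with the trivial action and $\mathcal C=\{G_0\}$. It gives a symmetric bijection of the brace $A\rtimes(\Z_m\times E)$, and hence an example for one value of $k$. Direct products with a latin rumple of order $4$ give all larger values.
\end{proof}

\begin{example}
Let $G=\Z_3\rtimes\Z_2$ be the brace with multiplicative group $S_3$. Let $(i,s)$ act on $A=\F_4$ by $v\mapsto\omega^iv^{2^s}$, where $\omega$ has order $3$. Put $\Gamma=A\rtimes G$ and $W=(\Gamma,+)=\F_4\times\Z_3\times\Z_2$. We partition $W$ as in Lemma \ref{Lm:Sets}.

Let $W_1=\{(0,0,0),(0,0,1),(0,\pm1,1)\}$. Each of the three involutions $t\in G$ fixes a unique $v_t\ne0$ in $A$. Let $W_t$ consist of $(v_t,0,0)$, $(v_t,0,1)$ and two points interchanged by $t$. For one involution these points are $(0,\pm1,0)$. For the other two, take one pair from each of the regular orbits $\{(v,\pm1,s):v\ne0\}$, $s\in\Z_2$. The eight remaining points form four pairs $(w,gw)$, where $g=(1,0)$, and they give $W_{g\inv}$ and $W_g$. The result is a latin rumple of order $576=2^6\cdot3^2$, which violates \eqref{Eq:Old}.
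\end{example}

\subsection{Odd exponents}

\begin{theorem}\label{Th:Five}
For every odd prime $p$ and all sufficiently large $k$, there is a latin rumple of order $4^k(p-1)^2p^5$.
\end{theorem}
\begin{proof}
Let $G_0=(\F_p\rtimes\Z_2)\times(\F_p\rtimes\F_p^*)$ be the brace with
\[
    \lambda_{(i,s,j,\nu)}(i',s',j',\nu')=((-1)^si',s',\nu^3j',\nu').
\]
Its additive group is the direct sum of the $\lambda$-invariant subgroup $M$ defined by $j=0$ and the third factor $\F_p$. Define a homomorphism $\mu:G_0\to\F_p^*$ by $\mu(i,s,j,\nu)=\nu$, and let $H$ be the multiplicative subgroup defined by $i=0$. The sets
\[
    C_0=H,\qquad C_\nu=\{g\notin H:\mu(g)=\nu\}\quad(\nu\in\F_p^*)
\]
partition $G_0$, and each has size $2p(p-1)=|M|$. Inversion preserves $C_0$ and maps $C_\nu$ to $C_{\nu\inv}$. Moreover $C_0$ contains the identity, and $C_{\pm1}$ contains the involution $(1,1,0,\pm1)$.

Lemma \ref{Lm:Matching} therefore gives a brace $\Gamma=A\rtimes(G_0\times E)$ with $(\Gamma,+)=W\oplus\F_p$ and a symmetric mapping $\Phi:\Gamma\to W$. Pull $\mu$, $H$ and the sets $C_\nu$ back to $\Gamma$. Then $\Phi$ is bijective on each $C_\nu$, and $\lambda_g$ acts on the summand $\F_p$ as $\mu(g)^3$.

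For $a,b\in\Gamma$, let $\delta(a,b)=0$ if $aH=bH$, and $\delta(a,b)=1$ otherwise. Let $\Gamma$ act on $Z=\Gamma\times\F_p$ by $g(a,c)=(ga,\mu(g)c)$. For $u=(a,c)$ and $v=(b,d)$, put
\begin{align*}
    \rho_uv&=\bigl(b,\ d+\mu(a)\delta(a,b)\bigr),\\
    S(u,v)&=\bigl(\lambda_b\Phi(b\inv a),\ \mu(a)\mu(b)(1+\delta(a,b))(c+d)\bigr)\in W\oplus\F_p.
\end{align*}
All hypotheses of Proposition \ref{Pr:Construction} are immediate, except for the one on $T$. If $w$ has first coordinate $e$, then $T(u,v,w)$ lies in the summand $\F_p$ and equals
\[
    \mu(a)\mu(b)\mu(e)\,(1+\delta(b,e))(\delta(a,b)+\delta(a,e))=2\mu(a)\mu(b)\mu(e)\bigl(|\{aH,bH,eH\}|-1\bigr).
\]
This is symmetric, so \eqref{Eq:BraceProduct} satisfies \eqref{Eq:R}.

Suppose that $(v,y)$ and $(u,x)(v,y)$ are given. The coordinate $x\inv b$ determines $x$, and hence we know $\rho_uv$ and $S(u,v)$. From $\rho_uv$ we read off $\nu=\mu(b\inv a)\delta(a,b)$, and $b\inv a\in C_\nu$. The first component of $S(u,v)$ now determines $a$. The second determines $c$, because $1+\delta(a,b)\ne0$ in $\F_p$. Thus $Z\times\Gamma$ is a latin rumple. Its order $p|\Gamma|^2$ has the required form, and we increase $k$ as before.
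\end{proof}

Every nonnegative integer other than $1$ and $3$ is a sum of $2$'s and $5$'s. Theorems \ref{Th:Powerful}, \ref{Th:Squares} and \ref{Th:Five}, together with direct products, now give:

\begin{theorem}\label{Th:Exponents}
Let $p$ be an odd prime and let $e\ne3$ be a nonnegative integer. There is a finite latin rumple $X$ with $v_p(|X|)=e$ if and only if $e\ne1$.
\end{theorem}

For $p=3$ the restriction $e\ne3$ can be dropped, since there are latin rumples of order $27$.

\begin{problem}
Let $p\ne3$ be a prime. Is there a finite latin rumple $X$ with $v_p(|X|)=3$?
\end{problem}

\section{Latin rumples of prime power order}\label{Sc:PrimePower}

The counterexamples to \eqref{Eq:Old} in \S\ref{Sc:Braces} depend on the interaction of different primes. We now work with a single prime $p$.

\subsection{Linear extensions}

The extensions below are dynamical extensions in the sense of Vendramin \cite{Ven}. Unlike in the central extensions of \cite[\S6]{BKSV}, the coefficients vary over the base.

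\begin{proposition}\label{Pr:Extension}
Let $Y$ be a finite latin rumple and $U$ a finite vector space. Suppose that $N,S_x\in\GL(U)$ and $E_x\in\End U$, $x\in Y$, satisfy
\begin{equation}\label{Eq:Relations}
    S_{xy}S_x=S_{yx}S_y,\qquad S_xE_y=E_{xy}S_x,\qquad S_x(N+E_x)=NS_x,
\end{equation}
and that $N(\ker E_z)\cap E_xU=0$ for all $x,z\in Y$. Then $X=\{(x,a):x\in Y,\ a\in E_xU\}$ is a latin rumple under
\[
    (x,a)(y,b)=(xy,\ S_xb-E_{xy}N\inv S_xa).
\]
\end{proposition}
\begin{proof}
Since $S_x$ maps $E_yU$ onto $E_{xy}U$, the product is well defined and the left translations are bijective. The right translations are injective because $Y$ is latin, $S_xa\in E_{xx}U$, and $E_{xy}N\inv$ is injective on $E_{xx}U$.

Put $T_x=-E_xN\inv$. From \eqref{Eq:Relations} we get $S_uT_v=T_{uv}S_u(1-T_u)$. With $u=xy$ and $v=xz$, the second coordinate of $((x,a)(y,b))((x,a)(z,c))$ is
\[
    S_u(S_xc+T_vS_xa)+T_{uv}S_u(S_xb+T_uS_xa)=S_uS_xc+T_{uv}S_uS_x(a+b).
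\]
Both $uv$ and $S_uS_x$ are symmetric in $x$ and $y$, so \eqref{Eq:R} holds.
\end{proof}

Our aim is to find such data with all $E_x$ of the same rank, prime to $p$.

\subsection{The base}

Let $K=\F_p(\xi)$, where $\xi^p=\xi+1$; this field has degree $p$ over $\F_p$. On $V=K^{p^2}$, let $\nu$ be multiplication by $\xi$, and put
\[
    \psi(v_1,\dots,v_{p^2})=(v_{p^2}^p,v_1^p,\dots,v_{p^2-1}^p),\qquad w(v)=\sum_i\mathrm{Tr}_{K/\F_p}(v_i).
\]
Then $\psi$ has order $p^2$, the module $V$ is free over $\F_p\langle\psi\rangle$, and
\[
    \psi\nu=(\nu+1)\psi,\qquad w\psi=w,\qquad w\nu\psi=w\nu-w.
\]
Fix $c\in V$ with $w(c)=1$. Since $\varphi=\psi\nu\inv$ satisfies \eqref{Eq:Weyl}, the operation
\[
    xy=\psi\bigl(y+\nu\inv(x+c)\bigr)
\]
defines a latin rumple $Y$ on $V$, of order $p^{p^3}$.

Let $M=\F_p\times V$ and $e_x=(1,x)$. Define affine permutations of $M$ by
\[
    \gamma_x(s,v)=\bigl(s-1,\ \psi(v-x+(s-1)\nu\inv(x+c))\bigr),
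\]
and let $\Gamma$ be the group they generate. We write $\gamma'$ for the linear part of an affine mapping $\gamma$. Note that $\gamma_x(e_x)=0$ and $\gamma_x'e_y=e_{xy}$. It follows that $\gamma_{xy}\gamma_x=\gamma_{yx}\gamma_y$, since both sides have the same linear part and send $e_x+e_y$ to $0$.

The subspace $V_0=\ker w\cap\ker w\nu$ is $\psi$-invariant and contains $(\psi-1)^2V$. Hence $\Gamma$ induces a group $\bar\Gamma$ of affine permutations of $\bar M=M/(0\times V_0)$. The action on the first coordinate shows that $p$ divides both $|\Gamma|$ and $|\bar\Gamma|$.

\begin{lemma}\label{Lm:Free}
Let $x,z\in Y$.
\begin{enumerate}
\item If $\gamma\in\bar\Gamma$, $\gamma'$ fixes $\bar e_x$, and $\gamma(0)\in\langle\bar e_x\rangle$, then $\gamma=1$.
\item If $\bar e_x\ne\bar e_z$, $\gamma\in\Gamma$, $\gamma'$ fixes $e_x$ and $e_z$, and $\gamma(0)\in\langle e_x,e_z\rangle$, then $\gamma=1$.
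\end{enumerate}
\end{lemma}
\begin{proof}
For $u\in V$, let $\tau_u(s,v)=(s,v+(s-1-\nu)u)$. Direct calculation gives $\tau_u\tau_v=\tau_{u+v}$, $\gamma_y=\gamma_{-c}\tau_{\nu\inv(y+c)}$ and $\gamma_{-c}\tau_u=\tau_{\psi u}\gamma_{-c}$. Let $x_0$ be the solution of $x_0x=x$, and put $h=\gamma_{x_0}$. By these relations, every element of $\Gamma$ has the form $h^i\tau_u$ with $i\ge1$.

The linear part $h'$ fixes $e_x$ and acts as $\psi$ on $0\times V$. From $x_0+c=\nu(\psi\inv-1)x$ we get $w(x_0)+1=w(x)$, so $d=x-x_0$ satisfies $w(d)=1$. As $h(0)=-h'e_{x_0}=-e_x+(0,\psi d)$, we have
\[
    h^i(0)=-ie_x+(0,d_i),\qquad d_i=(\psi+\dots+\psi^i)d,\qquad w(d_i)=i.
\]

(1) Let $h^i\tau_u$ induce $\gamma$. Since $\tau_u'e_x=e_{x+u}$, we have $u\in V_0$, and so $w((1+\nu)u)=0$. Hence $h^i\tau_u(0)=-ie_x+(0,v)$ with $w(v)=i$. The hypothesis on $\gamma(0)$ says that $v\in V_0$. Thus $p\mid i$ and $\gamma(0)=0$. Also $\psi^i$ is trivial on $V/V_0$, so $\gamma'=1$.

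(2) Here $u=0$ and $\gamma=h^i$. The vector $z-x\notin V_0$ is fixed by $\psi^i$, and $d_i$ is a multiple of it. So $(\psi^i-1)d_i=0$. With $r=v_p(i)$, the elements $\psi^i-1$ and $\psi+\dots+\psi^i$ are unit multiples of $(\psi-1)^{p^r}$ and $(\psi-1)^{p^r-1}$ in $\F_p\langle\psi\rangle$. Therefore $(\psi-1)^{2p^r-1}d=0$. On the other hand, $d\notin(\psi-1)V$ and $V$ is free, so $(\psi-1)^{p^2-1}d\ne0$. This forces $r\ge2$. Then $\psi^i=1$ and $d_i\in V_0\cap\langle z-x\rangle=0$, so $\gamma=1$.
\end{proof}

\subsection{An extension of dimension prime to $p$}

Let $F$ be a finite field of characteristic $p$, and let $I=\{e_x:x\in Y\}$. We consider matrices $D(t)=(f_{a,b}(t))_{a,b\in I}$, where each $f_{a,b}:M\to F$ is $\F_p$-affine and its linear part vanishes on $a$ and $b$. Thus row $a$ and column $a$ of the linear part $D'(a)$ are zero. We consider matrices $\bar D=(\bar f_{a,b})$ of the same kind for $\bar M$ and $\bar I=\{\bar e_x:x\in Y\}$.

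\begin{lemma}\label{Lm:Generic}
If $F$ is large enough, then $D$ and $\bar D$ can be chosen so that:
\begin{enumerate}
\item all matrices $D(t)$ and $\bar D(t)$ are invertible and have no zero entry;
\item $D'(a)$ has corank $1$ for every $a\in I$, and $\bar D'(a)$ has corank $1$ for every $a\in\bar I$;
\item for all $x,z\in Y$,
\[
    \sum_{\gamma\in\Gamma}\frac1{f_{\gamma'e_x,\gamma'e_z}(\gamma(0))}+\sum_{\gamma\in\bar\Gamma}\frac1{\bar f_{\gamma'\bar e_x,\gamma'\bar e_z}(\gamma(0))}\ne0.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Write each entry as a linear combination, with independent indeterminate coefficients, of a basis of the admissible $\F_p$-valued functions. Each condition is implied by the nonvanishing of finitely many rational functions of these coefficients, which do not depend on $F$. It suffices to show that none of these functions is identically zero.

For (1) this is clear, because the constant terms of the entries are arbitrary. For (2), take the minor of $D'(a)$ obtained by deleting row and column $a$. It is nonzero if $D$ is diagonal with $f'_{b,b}(a)\ne0$ for all $b\ne a$, and this can be arranged since $a$ and $b$ are linearly independent. The same applies to $\bar D$.

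In (3), the denominators are linear forms in the indeterminates. The forms $f_{a,b}(t)$ and $f_{a_1,b_1}(t_1)$ are proportional only if $(a,b)=(a_1,b_1)$ and $t-t_1\in\langle a,b\rangle$, and likewise for $\bar f$. Consider the term $\gamma=1$, in the first sum if $\bar e_x\ne\bar e_z$ and in the second sum otherwise. By Lemma \ref{Lm:Free}, its denominator is proportional to no other denominator, so its pole does not cancel.
\end{proof}

\begin{theorem}\label{Th:PrimePower}
For every prime $p$ and all sufficiently large $k$, there is a latin rumple of order $p^k$.
\end{theorem}
\begin{proof}
Choose $F$, $D$ and $\bar D$ as in Lemma \ref{Lm:Generic}, with $[F:\F_p]$ prime to $p$. Let
\[
    U=F\oplus\bigoplus_{\gamma\in\Gamma}F^I\oplus\bigoplus_{\gamma\in\bar\Gamma}F^{\bar I}.
\]
We write its elements as $(\alpha,(u_\gamma))$, where $\gamma$ runs over the disjoint union of $\Gamma$ and $\bar\Gamma$. In the components with $\gamma\in\bar\Gamma$, bars over $D$, $f$, $t$ and $e_x$ are understood. Let $\delta\in\Gamma$ act on $U$ by fixing $\alpha$ and setting $(\delta u)_\gamma=u_{\gamma\delta}$.

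Denote by $\mathbf 1$ the all-ones column vector and by $s(t)$ the first coordinate of $t$. For a constant $\beta\in F$ and $t\in M$, define $P(t)\in\End U$ by
\[
    P(t)(\alpha,u)=\Bigl(\beta\alpha+\sum_\gamma s(\gamma(t))\,\mathbf 1^Tu_\gamma,\ \ \bigl(\alpha\mathbf 1+D(\gamma(t))u_\gamma\bigr)_\gamma\Bigr).
\]
Then $P$ is affine in $t$, and $P(\delta(t))=\delta P(t)\delta\inv$ for $\delta\in\Gamma$. By Lemma \ref{Lm:Generic}(1), $\det P(0)$ is a polynomial of degree $1$ in $\beta$, so we can choose $\beta$ with $N=P(0)$ invertible. Put $E_x=P'(e_x)$ and let $S_x$ be the action of $\gamma_x$ on $U$. The three relations \eqref{Eq:Relations} follow from $\gamma_{xy}\gamma_x=\gamma_{yx}\gamma_y$, $\gamma_x'e_y=e_{xy}$ and $\gamma_x(e_x)=0$, respectively.

Explicitly,
\[
    E_x(\alpha,u)=\Bigl(\sum_\gamma\mathbf 1^Tu_\gamma,\ \ \bigl(D'(\gamma'e_x)u_\gamma\bigr)_\gamma\Bigr).
\]
By Lemma \ref{Lm:Generic}(2), the kernel of $D'(a)$ is spanned by the standard basis vector with index $a$, and its image consists of the vectors that vanish in position $a$. Since $\mathbf 1^T$ is nonzero on this kernel, $E_xU$ consists of all $(\alpha,u)$ such that each $u_\gamma$ vanishes in position $\gamma'e_x$. In particular,
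\[
    \dim_FE_xU=1+|\Gamma|(|I|-1)+|\bar\Gamma|(|\bar I|-1)\equiv1\pmod p.
\]

Let $(\alpha,u)\in\ker E_z$. Then $u_\gamma$ is zero except for an entry $m_\gamma$ in position $\gamma'e_z$, and $\sum_\gamma m_\gamma=0$. If also $N(\alpha,u)\in E_xU$, then
\[
    \alpha+f_{\gamma'e_x,\gamma'e_z}(\gamma(0))\,m_\gamma=0\quad\text{for every }\gamma.
\]
Solving for $m_\gamma$ and summing, we get $\alpha=0$ from Lemma \ref{Lm:Generic}(3), and then $u=0$.

Proposition \ref{Pr:Extension} now yields a latin rumple of order $p^{k_0}$, where
\[
    k_0=p^3+[F:\F_p]\dim_FE_xU
\]
is prime to $p$. Every sufficiently large $k$ is a nonnegative integer combination of $k_0$ and $p$, so direct products of this rumple and one of order $p^p$ finish the proof.
\end{proof}

The value of $k_0$ obtained here is very large, and we have not tried to reduce it.

\begin{problem}
What is the least $k$ not divisible by $p$ for which there is a latin rumple of order $p^k$? Can it be smaller than $p$?
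\end{problem}

\end{document}
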